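\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\BF}{\mathbb F}\newcommand{\BQ}{\mathbb Q}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}\newcommand{\CR}{\mathcal R}\newcommand{\bH}{\mathbf H}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\ft}{\mathfrak t}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sel}{\mathrm{Sel}}\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\diag}{\mathrm{diag}}\newcommand{\ord}{\mathrm{ord}}
\newcommand{\lb}{[\![}\newcommand{\rb}{]\!]}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

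\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Ordinary deformations in the cyclotomic limit without the Noetherian hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_\infty$ be the ordinary deformation ring of a two-dimensional mod $p$ Galois representation over the cyclotomic $\BZ_p$-extension of a totally real field. Burungale and Clozel proved that $R_\infty$ is a power series ring, assuming that it is Noetherian and that certain $\mu$-invariants vanish. We prove a structure theorem which needs neither assumption and contains theirs. In the deformation space, a ball of explicit radius around any characteristic zero point coming from a finite layer is an open polydisc, whose dimension is the adjoint $\lambda$-invariant. The argument applies to reductive groups. If $p\geq7$ and the residual image is large, we show that for a suitable fixed ramification set the radius comes arbitrarily close to $1$.
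\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setup}
Fix an odd prime $p$ and a totally real field $F$ in which $p$ is unramified. Denote by $F_n$ the $n$-th layer of its cyclotomic $\BZ_p$-extension $F_\infty$. Given a finite set $S$ of places, including those above $p$ and $\infty$, let $F_S$ be the maximal extension unramified outside $S$, and put
$$\Gamma_n=\Gal(F_S/F_n),\qquad \Pi=\Gal(F_S/F_\infty).$$

An ordinary representation $\bar\rho:\Gamma_0\to\GL_2(k)$, with $k$ finite of characteristic $p$, has a weight two ordinary deformation ring $R_n$ over each layer. We study $R_\infty=\varprojlim R_n$. This ring is Noetherian exactly when an adjoint $\mu$-invariant vanishes, and the known results on its smoothness assume that it is. Our aim is to describe $R_\infty$ unconditionally.

We show that at a characteristic zero point of any $R_n$ the obstruction space is killed by a fixed power of $p$. It follows that each relation in $R_\infty$ can be solved for one of the generators, at the cost of a bounded denominator, and that only finitely many generators are left over. Thus the deformation space is smooth and finite-dimensional on a ball around the point. This is Theorem~\ref{main}. Theorem~\ref{radius} concerns the size of the ball.

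\subsection{Context}
The ring $R_\infty$ was introduced by Hida \cite[Ch.~5]{Hi}. He identified its cotangent modules with duals of adjoint Selmer groups, used automorphy to show that these are torsion over the Iwasawa algebra, and proved that $R_\infty$ is Noetherian if their $\mu$-invariant vanishes.

Burungale and Clozel \cite[Thm.~1.6]{BC} proved that $R_\infty\simeq W(k)\lb X_1,\dots,X_s\rb$ under the following assumptions: $R_\infty$ is Noetherian, two further $\mu$-invariants vanish, and $\bar\rho$ is automorphic, adequate over $F(\zeta_p)$ and indecomposable at the primes above $p$. With Mazur \cite{BCM} they removed the last assumption, and showed under the others that $s$ can be arbitrarily large. In the same setting, Ray and Sujatha \cite{RS} proved that $R_\infty$ is Noetherian, or a power series ring in finitely many variables, if and only if the adjoint $\mu$-invariant vanishes. The extension to reductive groups is raised as a question in \cite[\S1.2]{BC}, where such a generalisation is reported to have been announced by Tilouine and Urban. For the variation of Iwasawa invariants in that generality, see Weston \cite{We}.

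Several of our tools are borrowed. The use of Euler characteristics together with the absence of finite submodules, in \S\S\ref{s:global}--\ref{s:WL}, follows Greenberg \cite{Gr}. The control of relations by obstructions in \S\ref{s:main} is a variant, with divisible coefficients, of Mazur's argument \cite{Ma}. The automorphic input is the vanishing of adjoint Bloch--Kato Selmer groups, due to Allen \cite{Al} and Newton--Thorne \cite{NT}. Section~\ref{s:radius} uses Ramakrishna's auxiliary primes \cite{Ra}, and adapts to families in characteristic $p$ the idea of Khare and Ramakrishna \cite{KR} of exchanging an auxiliary prime to force ramification.

\medskip
\textit{Notations}
\medskip

We write $W=W(k)$, and $\omega$ for the cyclotomic character or its reduction. Let $\gamma$ be a topological generator of $\Delta=\Gal(F_\infty/F)$. The letter $v$ is reserved for primes above $p$; they are totally ramified in $F_\infty$. The absolute Galois groups of $F_v$, $F_{n,v}$, $F_{\infty,v}$ are $G_v$, $G_{n,v}$, $\Pi_v$, and $I_v$ is the inertia subgroup \emph{of $\Pi_v$}. Pontryagin duals are denoted by $(\cdot)^\vee$.

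Homomorphisms of profinite rings are continuous, and ideals, including products of ideals, are understood to be closed. A power series ring in countably many variables consists of all formal linear combinations of monomials, with the product topology.

\subsection{Ordinarity}\label{ss:ord}
A two-dimensional representation of $\Gamma_n$ or $\Pi$ is \emph{ordinary of weight two} if it has determinant $\omega$ and its restriction at every $v$ has the shape
$$\begin{pmatrix}\omega\varepsilon_v&*\\0&\varepsilon_v^{-1}\end{pmatrix},\qquad \varepsilon_v\text{ unramified}.$$
Nothing is imposed at the other primes of $S$. We fix $\bar\rho:\Gamma_0\to\GL_2(k)$ such that
\begin{itemize}
\item[(ord)] $\bar\rho$ is ordinary of weight two, with $\bar\varepsilon_v^2\neq1$ for all $v$;
\item[(irr)] $\bar\rho|_{G_{F(\zeta_p)}}$ is absolutely irreducible.
\end{itemize}
Let $R_n$ classify the ordinary weight two deformations of $\bar\rho|_{\Gamma_n}$. We recall two known consequences of the methods of Taylor and Khare--Wintenberger.

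\begin{thm}\label{known}
{\rm(a)} For all $n$ and $S$, the ring $R_n$ is finite and flat over $W$.

{\rm(b)} The representation attached to a characteristic zero point of $R_n$ comes from a Hilbert cusp form after restriction to some finite totally real extension of $F_n$.
\end{thm}

See \cite[\S10]{KW} and, for totally real fields, \cite[Thm.~1.1.1, \S\S5--6]{Sn}. The extra condition there for $p=5$ holds, as $[F_n(\zeta_5):F_n]=4$. (Finiteness is obtained for each of the finitely many choices of components of the local deformation rings. Flatness follows because $R_n$ has a presentation with no more relations than generators.)

\subsection{Deformation rings over $F_\infty$}\label{ss:points}
The profinite ring $R_\infty$ classifies the ordinary weight two deformations of $\bar\rho|_\Pi$ (\cite[Cor.~1.5]{BC}, \cite[\S2.1]{BCM}).

Let $\CO$ be the ring of integers of a finite extension $E$ of $W[1/p]$, with uniformiser $\varpi$. A \emph{point} is a $W$-algebra homomorphism $x:R_\infty\to\CO$, and $\rho_x$ is the associated representation. We call $x$ \emph{arithmetic} if it factors through some $R_n$. Arithmetic points exist by Theorem~\ref{known}(a).

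Let $I_x$ be the kernel of $R_\infty\otimes_W\CO\to\CO$. The cotangent module $\Phi_x=I_x/I_x^2$ is dual to the Selmer group of $\Ad^0\rho_x\otimes E/\CO$ over $F_\infty$. Put
$$\lambda(x)=\dim_E\Phi_x\otimes_\CO E,\qquad
e(x)=\inf\{e\geq0:\ \varpi^e\Phi_x\text{ is finitely generated over }\CO\}.$$
When $\Phi_x$ is a torsion Iwasawa module, $\lambda(x)$ is its $\lambda$-invariant, and $\varpi^{e(x)}$ is the largest power of $\varpi$ among its elementary divisors. In that case $e(x)$ is at most the $\mu$-invariant, and vanishes if and only if the latter does.

For a complete valued extension $C$ of $E$, the distance between two continuous homomorphisms $y,y':R_\infty\to\CO_C$ is $\sup_r|y(r)-y'(r)|$. It is always less than $1$. So the open ball of radius $1$ around $x$ is the whole deformation space.

\subsection{Main result}

\begin{thm}\label{main}
Let $\bar\rho$ satisfy {\rm(ord)} and {\rm(irr)}, and let $x:R_\infty\to\CO$ be any arithmetic point. Then $\lambda=\lambda(x)$ and $e=e(x)$ are finite, and the following hold.
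\begin{itemize}
\item[(i)] There is an isomorphism, taking $x$ to the origin,
$$R_\infty\otimes_W\CO\simeq\CO\lb X_1,\dots,X_\lambda,(Y_j)_{j\in J}\rb\big/(\varpi^{e_j}Y_j-q_j)_{j\in J},$$
where $J$ is countable, $1\leq e_j\leq e$, and the $q_j$ are series of order at least $2$ tending to $0$.
\item[(ii)] The open ball of radius $|\varpi|^e$ around $x$ is a polydisc of dimension $\lambda$. Precisely, there is a homomorphism $\theta:R_\infty\to\CO\lb Z_1,\dots,Z_\lambda\rb$ such that, for every $C$, specialisation of $\theta$ is a bijection from $\fm_C^\lambda$ onto this ball, multiplying distances by $|\varpi|^e$.
\item[(iii)] The following are equivalent: $R_\infty$ is Noetherian; $R_\infty$ is formally smooth over $W$; $e=0$; $R_\infty\simeq W\lb X_1,\dots,X_\lambda\rb$.
\end{itemize}
\end{thm}

Part (iii) recovers the smoothness theorems of \cite{BC}, \cite{BCM}, \cite{RS} without their auxiliary hypotheses. Parts (i) and (ii) apply whether or not $R_\infty$ is Noetherian. The version for reductive groups is Theorem~\ref{general}, together with Proposition~\ref{torsion}. It also allows points of characteristic $p$, and points which descend to no finite layer.

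When $\bar\rho$ has large image, one expects that $e=0$, so that the radius is $1$. This is a case of Greenberg's conjecture on $\mu$-invariants, and we do not prove it. We do prove that radius $1$ is attained in the limit.

\begin{thm}\label{radius}
Suppose moreover that $p\geq7$ and that $p$ divides the order of the image of $\bar\rho$. After adding finitely many primes to $S$, the following holds. For every $c<1$ there is an arithmetic point $x$ with $|\varpi|^{e(x)}>c$. In particular, the open ball of radius $c$ around $x$ is a polydisc of finite dimension.
\end{thm}

Here $|p|=1/p$, and $\CO$ varies with $x$.

\begin{remark}
(1) The condition on the image holds as soon as $\bar\rho$ is indecomposable at one prime above $p$. So for $p\geq 7$ Theorem~\ref{radius} covers every $\bar\rho$ considered in \cite{BC}.

(2) Arithmetic points are Zariski dense. Indeed, the tangent spaces of $R_n[1/p]$ lie in adjoint Bloch--Kato Selmer groups, which vanish (see Corollary~\ref{arith}). Being flat, $R_n$ is therefore reduced, and $R_\infty$ embeds in the product of the rings $\CO$ attached to its arithmetic points.
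\end{remark}

\section{Local cohomology}\label{s:local}

In \S\S\ref{s:local}--\ref{s:main} we work with a reductive group. The totally real field $F$ may be ramified at $p$. We only ask that the primes above $p$ be totally ramified in $F_\infty$, which can be arranged by passing to a layer.

\subsection{The deformation problem}\label{ss:G}
Let $\CO$ be a complete discrete valuation ring, of characteristic $0$ or $p$, with finite residue field $k$, uniformiser $\varpi$ and fraction field $E$. Let $\mathcal C$ be the category of profinite local $\CO$-algebras with residue field $k$. For a smooth group $K$ and $A\in\mathcal C$, put $\widehat K(A)=\ker(K(A)\to K(k))$.

Let $G$ be a smooth affine $\CO$-group with $G^0$ split reductive. Let $\nu:G\to G''$ be a smooth homomorphism of smooth affine groups, whose kernel $G'$ is connected reductive and contains the derived group of $G^0$. For each $v$ fix a Borel subgroup $B_v\subset G^0$, with unipotent radical $N_v$ and torus $T_v=B_v/N_v$. Write $\fn_v\subset\fb_v\subset\fg$ for the Lie algebras of $N_v\subset B_v\cap G'\subset G'$, and $\ft_v=\fb_v/\fn_v$. For an $\CO$-module $M$ put $\fg_M=\fg\otimes M$, and similarly for the others.

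Let $\bar\rho:\Gamma_0\to G(k)$ satisfy $\bar\rho(G_v)\subset B_v(k)$ and
\begin{itemize}
\item[(inv)] $H^0(\Gamma_0,\fg_k)=H^0(\Gamma_0,\fg_k^*(1))=0$;
\item[(odd)] $\dim\fg_k^c=\dim N_v$ for every complex conjugation $c$;
\item[(reg)] $H^0(G_v,(\fg/\fb_v)_k)=0$ for all $v$.
\end{itemize}
As $\Delta$ is pro-$p$, these conditions persist over $F_n$ and $F_\infty$. Fix a lifting $\nu_0:\Pi\to G''(\CO)$ of $\nu\bar\rho$, and liftings $\chi_v:\Pi_v\to T_v(\CO)$ of the characters defined by $\bar\rho$, with $\nu\chi_v=\nu_0|_{\Pi_v}$.

A lifting $\rho_v:\Pi_v\to G(A)$ of $\bar\rho|_{\Pi_v}$ is \emph{ordinary} if $\nu\rho_v=\nu_0$ and, for some $g_v\in\widehat{G'}(A)$, the conjugate $g_v^{-1}\rho_vg_v$ has values in $B_v(A)$ and its projection to $T_v(A)$ equals $\chi_v$ on $I_v$. A lifting $\rho_A$ of $\bar\rho|_\Pi$ is ordinary if $\nu\rho_A=\nu_0$ and it is ordinary at every $v$. Deformations are $\widehat{G'}(A)$-conjugacy classes of liftings.

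By (reg), $g_v$ is unique modulo $B_v(A)$. By (inv), $\widehat{G'}(A)$ acts freely on liftings. So ordinary deformations are represented by a ring $R\in\mathcal C$; no finiteness condition on $\Pi$ is needed for this (cf.~Dickinson's appendix to \cite{Go}).

The situation of \S\ref{ss:ord} is the case $G=\GL_2$, $\nu=\det$, and then $R=R_\infty\widehat\otimes_W\CO$. Here (inv) follows from (irr), and (reg) holds because $\omega\bar\varepsilon_v^2$ is ramified.

\subsection{Local liftings}

\begin{lem}\label{local}
{\rm(a)} The group $\Pi_v$ has $p$-cohomological dimension at most $1$.

{\rm(b)} Let $A'\to A$ be a surjection in $\mathcal C$ with finite kernel $M$ of square zero. Every ordinary lifting of $\bar\rho|_{\Pi_v}$ to $A$ lifts to an ordinary lifting to $A'$.
\end{lem}
\begin{proof}
Part (a) holds because $p^\infty$ divides $[F_{\infty,v}:\BQ_p]$ (\cite[7.1.8]{NSW}). For (b) we may assume $g_v=1$. The projection to $T_v(A)$ is $\chi_v\eta$, where $\eta$ is a character of $\Pi_v/I_v\simeq\widehat\BZ$ with values in the formal group of the torus $(B_v\cap G')/N_v$. Lift $\eta$ by lifting its value at Frobenius. The obstruction to a lifting into $B_v(A')$ with the resulting projection lies in $H^2(\Pi_v,\fn_{v,M})$, which is zero by (a).
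\end{proof}

\section{Ordinary global Galois cohomology}\label{s:global}

\subsection{Tangent and obstruction space}
Let $x:R\to\CO$ be a point, given by $\rho:\Pi\to G(\CO)$. Define $I_x=\ker x$, $\Phi_x$, $\lambda(x)$ and $e(x)$ as in \S\ref{ss:points}. After conjugating $B_v$, which does not change $R$, we have $\rho(\Pi_v)\subset B_v(\CO)$. For a torsion $\CO$-module $M$, let $\Pi$ act on $\fg_M$ through $\Ad\,\rho$. Whatever is said below for $M=k$ involves only $\bar\rho$, and does not require the existence of $x$.

Let $\Sel(M)\subset H^1(\Pi,\fg_M)$ consist of the classes whose restriction to each $\Pi_v$ comes from the kernel of $H^1(\Pi_v,\fb_{v,M})\to H^1(I_v,\ft_{v,M})$. Considering deformations of $\rho$ to $\CO\oplus M$ gives
\begin{equation}\label{tangent}
\Sel(M)=\Hom_{\CO,\mathrm{cont}}(\Phi_x,M).
\end{equation}

Let $\bH^i(M)$ be the cohomology of the complex of continuous cochains
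$$\mathrm{Cone}\Big(C^\bullet(\Pi,\fg_M)\to\bigoplus_vC^\bullet(\Pi_v,(\fg/\fn_v)_M)\Big)[-1].$$
This complex is exact in $M$ and commutes with direct limits. We have $\bH^i(M)=0$ for $i\neq1,2$, by (inv), Lemma~\ref{local}(a) and $\mathrm{cd}_p\Gamma_0\leq2$. There is an exact sequence
\begin{equation}\label{les}
\bH^1(M)\to H^1(\Pi,\fg_M)\to\bigoplus_vH^1(\Pi_v,(\fg/\fn_v)_M)\to\bH^2(M)\to H^2(\Pi,\fg_M)\to0.
\end{equation}
By (reg), $H^0(\Pi_v,(\fg/\fn_v)_M)=\ft_{v,M}$, and $H^1(\Pi_v,\ft_{v,M})$ injects into $H^1(\Pi_v,(\fg/\fn_v)_M)$. So $\Sel(M)$ is the inverse image of the subgroups $\Hom(\Pi_v/I_v,\ft_{v,M})\simeq\ft_{v,M}$, and we get an exact sequence
\begin{equation}\label{compare}
0\to\bigoplus_v\ft_{v,M}\to\bH^1(M)\to\Sel(M)\to\bigoplus_v\ft_{v,M}\to\bH^2(M).
\end{equation}

\begin{lem}\label{lift}
{\rm(a)} If $\bH^2(k)=0$, then $R$ is formally smooth over $\CO$.

{\rm(b)} Suppose $\bH^2(E/\CO)=0$. Let $0\to M\to A'\to R\to0$ be a square zero extension in $\mathcal C$, where $M$ is a finite submodule of $E/\CO$ on which $R$ acts through $x$. Then its pushout along $M\subset M'$ splits, for some finite $M'\subset E/\CO$.
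\end{lem}
\begin{proof}
In both cases we must lift an ordinary $\rho_A$ through an extension $A'\to A$ with kernel $M$. In (a) we may take $M=k$. In (b), $\rho_A$ is a universal lifting specialising to $\rho$, and we are allowed to enlarge $M$. In both cases the elements $g_v$ attached to $\rho_A$ preserve $\fn_{v,M}\subset\fg_M$; in (b) this is because $x(g_v)\in B_v(\CO)$.

The obstruction to a lifting $\rho':\Pi\to G(A')$ with $\nu\rho'=\nu_0$ lies in $H^2(\Pi,\fg_M)$. By \eqref{les} it vanishes, after enlarging $M$ in case (b). By Lemma~\ref{local}, $\rho_A|_{\Pi_v}$ has an ordinary lifting $\rho'_v$. Write $\rho'_v=(1+z_v)\rho'|_{\Pi_v}$, for a cocycle $z_v$ with values in $\fg_M$.

By \eqref{les} again, after a further enlargement in case (b), there is a cocycle $z:\Pi\to\fg_M$ such that each $z|_{\Pi_v}-z_v$ is cohomologous to a cocycle $z'_v$ with values in $\fn_{v,M}$. On $\Pi_v$ the lifting $(1+z)\rho'$ is conjugate to $(1+z'_v)\rho'_v$, which is ordinary.
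\end{proof}

\subsection{Descent to a finite layer}\label{ss:descent}
Fix $a\geq1$. As in \cite[Prop.~1.4]{BC}, the reduction of $\rho$ modulo $\varpi^a$ extends to a finite layer. Indeed, choose an open normal subgroup $U\subset\ker\bar\rho$ of $\Gamma_0$ such that this reduction is trivial on $U\cap\Pi$, and extend it to $\Pi U$ trivially on $U$. For large $n$ we have $\Gamma_n\subset\Pi U$, and the image of $G_{n,v}$ lies in $\Pi_vU$ by compactness. The extension then lifts $\bar\rho|_{\Gamma_n}$ and maps $G_{n,v}$ into $B_v$.

For $M$ killed by $\varpi^a$, define $\bH^i_n(M)$ like $\bH^i(M)$, using $\Gamma_n$ and $G_{n,v}$. Put $T=\gamma^{p^n}-1$. For a discrete torsion $\Gamma_n$-module $N$, the operator $T$ is surjective on $\mathrm{Ind}_\Pi^{\Gamma_n}N$, with kernel $N$. Since $v$ is totally ramified, Shapiro's lemma applies both globally and locally. It makes $\bH^i(M)$ a discrete $\CO\lb T\rb$-module, compatibly with long exact sequences, and gives an exact sequence
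\begin{equation}\label{HS}
0\to\bH^1_n(M)\to\bH^1(M)\xrightarrow{T}\bH^1(M)\to\bH^2_n(M)\to\bH^2(M)\xrightarrow{T}\bH^2(M)\to\bH^3_n(M)\to0.
\end{equation}

If $M$ is finite, so are the $\bH^i_n(M)$. Hence $\bH^i(M)^\vee$ is finitely generated over $(\CO/\varpi^a)\lb T\rb$. For a module $N$ with this property, let $\ell(N)$ be the length of the localisation of $N^\vee$ at $(\varpi)$. It is additive, and $\ell(N)=0$ if and only if $N$ is finite.

\begin{lem}\label{euler}
Let $M$ be finite and killed by $\varpi^a$.

{\rm(a)} The $\CO\lb T\rb$-module $\bH^2(M)$ has no nonzero finite quotient.

{\rm(b)} $\ell(\bH^1(M))=\ell(\bH^2(M))$.
\end{lem}
\begin{proof}
By Poitou--Tate duality and (inv), $H^2(\Gamma_n,\fg_M)$ surjects onto $\bigoplus_vH^2(G_{n,v},\fg_M)$, and hence onto $\bigoplus_vH^2(G_{n,v},(\fg/\fn_v)_M)$. As $H^3(\Gamma_n,\fg_M)=0$, we get $\bH^3_n(M)=0$. So $T$ is surjective on $\bH^2(M)$. It is nilpotent on any finite quotient, which proves (a).

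By additivity it suffices to prove (b) for $M=k$. For modules killed by $\varpi$ we have $\ell(N)=\dim N[T]-\dim N/TN$. So \eqref{HS} gives
$$\ell(\bH^2(k))-\ell(\bH^1(k))=\dim\bH^2_n(k)-\dim\bH^1_n(k)=\chi(\Gamma_n,\fg_k)-\sum_v\chi(G_{n,v},(\fg/\fn_v)_k),$$
where $\chi=\sum(-1)^i\dim H^i$. By Tate's formulas and (odd), the global term and the sum of the local terms are both equal to $-[F_n:\BQ](\dim\fg_k-\dim N_v)$.
\end{proof}

\section{Weak Leopoldt for the ordinary adjoint}\label{s:WL}

\subsection{Vanishing of the obstruction space}

\begin{prop}\label{vanish}
{\rm(a)} If $\Sel(k)$ is finite, then $\bH^2(k)=0$.

{\rm(b)} If $e=e(x)$ is finite, then $\bH^2(E/\CO)=0$ and
$$\Phi_x\simeq\CO^{\lambda(x)}\times\prod_{j\in J}\CO/\varpi^{e_j},$$
with $\lambda(x)$ finite, $J$ countable and $1\leq e_j\leq e$.
\end{prop}
\begin{proof}
In (a), $\bH^1(k)$ is finite by \eqref{compare}. By Lemma~\ref{euler}, $\bH^2(k)$ is finite, hence zero.

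For (b), put $M_m=\varpi^{-m}\CO/\CO$. Fix $m\geq1$ and apply \S\ref{ss:descent} with $a=m+e$. Since $\varpi^e\Phi_x/\varpi^{m+e}\Phi_x$ is finite, $\Sel(M_e)$ has finite index in $\Sel(M_{m+e})$ by \eqref{tangent}. By \eqref{compare}, the map $\bH^1(M_e)\to\bH^1(M_{m+e})$ has finite kernel and cokernel. Lemma~\ref{euler}(b) now gives
$$\ell(\bH^2(M_{m+e}))=\ell(\bH^2(M_e)).$$
The sequence $0\to M_m\to M_{m+e}\xrightarrow{\varpi^m}M_e\to0$ yields an exact sequence
$$\bH^2(M_m)\xrightarrow{\ \iota\ }\bH^2(M_{m+e})\to\bH^2(M_e)\to0.$$
So the image of $\iota$ is finite, and $\iota=0$ by Lemma~\ref{euler}(a). As $m$ is arbitrary, $\bH^2(E/\CO)=0$.

Multiplication by $\varpi^e$ on $M_m$ factors through the inclusion $M_m\subset M_{m+e}$. Therefore $\varpi^e$ kills $\bH^2(M_m)$, and also its submodule $\bH^1(E/\CO)/\varpi^m$. Put $D=\Sel(E/\CO)$. By \eqref{compare}, the cokernel of $\bH^1(E/\CO)\to D$ is the divisible module $\bigoplus_v\ft_{v,E/\CO}$. So $D/\varpi^m$ is a quotient of $\bH^1(E/\CO)/\varpi^m$, and is killed by $\varpi^e$.

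Taking $m=e+1$, we see that $\varpi^eD$ is divisible. It is dual to $\varpi^e\Phi_x$, so it has finite corank $\lambda(x)$. It is a direct summand of $D$, and a complement is killed by $\varpi^e$, hence is a direct sum of cyclic modules. Finally $D$ is countable. Dualising gives the claim.
\end{proof}

\subsection{Automorphic points}

\begin{prop}\label{torsion}
Let $\CO$ have characteristic zero. Suppose that $\rho$ extends to a lifting $\Gamma_n\to G(\CO)$ of $\bar\rho$ mapping each $G_{n,v}$ into $B_v(\CO)$, and that
\begin{itemize}
\item[(i)] each $\fn_{v,E}$ is de Rham, with $\mathrm{Fil}^0D_{\mathrm{dR}}(\fn_{v,E})=0$;
\item[(ii)] $H^1_f(F_m,\fg_E)=0$ for all $m\geq n$.
\end{itemize}
Then $\Phi_x$ is a finitely generated torsion $\CO\lb\Gal(F_\infty/F_n)\rb$-module. In particular $e(x)$ is finite.
\end{prop}
\begin{proof}
By \eqref{compare} it is enough to treat $\bH^1(E/\CO)^\vee$. The sequence \eqref{HS} now holds for $M=E/\CO$ at every layer $m\geq n$. It identifies the $\Gal(F_\infty/F_m)$-invariants of $\bH^1(E/\CO)$ with $\bH^1_m(E/\CO)$, which is cofinitely generated over $\CO$. We must bound its corank independently of $m$. Up to a bounded error, this corank is the dimension of the space $V_m$ of classes in $H^1(\Gamma_m,\fg_E)$ which come from $H^1(G_{m,v},\fn_{v,E})$ at every $v$.

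By (i), the dimension formula \cite[Cor.~3.8.4]{BK} and the local Euler characteristic formula, the codimension of $H^1_f$ in $H^1(G_{m,v},\fn_{v,E})$ is $\dim H^2(G_{m,v},\fn_{v,E})\leq\dim N_v$. At a prime $w\nmid p$ we have $\dim H^1(F_{m,w},\fg_E)\leq2\dim\fg_E$. The number of primes of $F_m$ above $S$ is bounded. So $V_m\cap H^1_f(F_m,\fg_E)$ has bounded codimension in $V_m$, and we conclude by (ii).
\end{proof}

\begin{cor}\label{arith}
In the situation of \S\ref{ss:ord}, $e(x)$ is finite for every arithmetic point $x$.
\end{cor}
\begin{proof}
Let $x$ factor through $R_n$. Condition (i) holds since $\fn_{v,E}=E(\omega\varepsilon_v^2)$. For (ii) we use \cite[Thm.~5.4]{NT}: if $r$ is attached to a regular algebraic Hilbert cusp form over a totally real field $L$, then $H^1_f(L,\Ad^0r)=0$, provided that the form does not have CM by a subfield of $L(\zeta_{p^\infty})$.

By Theorem~\ref{known}(b), $\rho_x$ is modular over a totally real field $F'$. By cyclic base change it is modular over $L=F'F_m$. Since $H^1_f(F_m,\fg_E)$ injects into $H^1_f(L,\fg_E)$, we are done unless the form has CM.

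In the CM case $\rho_x$ is potentially abelian, with distinct Hodge--Tate weights. So it is induced from an algebraic Hecke character of a CM quadratic extension of $F_n$, and we may take $F'=F_n$. The extension $F(\zeta_{p^\infty})/F(\zeta_p)$ is pro-$p$ and $p$ is odd, so $\bar\rho$ is absolutely irreducible over $F(\zeta_{p^\infty})$ by (irr). The CM field is therefore not contained in $F(\zeta_{p^\infty})$, and the theorem applies again.
\end{proof}

\begin{remark}
Proposition~\ref{torsion} also applies in higher rank. Take for $G$ the group $\mathcal G_d$ of \cite{CHT}, with $G'=\GL_d$. Let $\rho$ come from an ordinary, regular algebraic, conjugate self-dual cusp form on $\GL_d$ over a CM quadratic extension $K/F$ split above $p$. Assume (reg), that $\zeta_p\notin K$, and that the residual representation is absolutely irreducible over $K(\zeta_{p^\infty})$. Then (inv) and (i) are immediate, and (odd) is the theorem of \cite{BeC}. Condition (ii) is the main theorem of \cite{Th}, applied to the base changes to the fields $KF_m$.
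\end{remark}

\section{Main result}\label{s:main}

\begin{thm}\label{general}
Let $G$, $\bar\rho$ and $R$ be as in \S\ref{ss:G}.
\begin{itemize}
\item[(a)] If $R$ is Noetherian, it is a power series ring over $\CO$.
\item[(b)] Let $x:R\to\CO$ be any point with $e(x)$ finite. Then assertions {\rm(i)--(iii)} of Theorem~\ref{main} hold with $(R,\CO)$ in place of $(R_\infty,W)$.
\end{itemize}
\end{thm}
\begin{proof}
If $R$ is Noetherian, its tangent space $\Sel(k)$ is finite. So $R$ is formally smooth by Proposition~\ref{vanish}(a) and Lemma~\ref{lift}(a). This proves (a). For (b), write $e=e(x)$ and $\lambda=\lambda(x)$.

\smallskip
\textit{Proof of} (i). A surjection of profinite groups has a continuous set-theoretic section. So the generators of $\Phi_x$ given by Proposition~\ref{vanish}(b) lift to a family in $I_x$ tending to $0$. We obtain a surjection
$$\pi:P=\CO\lb X_1,\dots,X_\lambda,(Y_j)\rb\to R.$$
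Let $\fa$ be the augmentation ideal of $P$, and $K=\ker\pi\subset\fa$. The image of the map
\begin{equation}\label{conormal}
K/\fa K\to\fa/\fa^2
\end{equation}
is the kernel of $\fa/\fa^2\to\Phi_x$, namely $\prod_j\CO\cdot\varpi^{e_j}Y_j$.

We claim that \eqref{conormal} is injective. By duality it suffices to show that every continuous linear form $\varphi:K/\fa K\to E/\CO$ factors through it. The image $M$ of $\varphi$ is finite. The kernel $K_\varphi$ of $\varphi$ in $K$ is an ideal of $P$, and $P/K_\varphi$ is a square zero extension of $R$ by $M$, with $R$ acting through $x$. By Proposition~\ref{vanish}(b) and Lemma~\ref{lift}(b), its pushout $A''$ along some $M\subset M'$ has a section $s:R\to A''$. The difference between the natural map $P\to A''$ and $s\pi$ is a continuous derivation $P\to M'$. It equals $\varphi$ on $K$, and it kills $\fa^2$ because $\fa$ kills $M'$. This proves the claim.

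Choose $f_j\in K$ tending to $0$, with $f_j\equiv\varpi^{e_j}Y_j\bmod\fa^2$. By the claim they generate $K/\fa K$ topologically. By Nakayama's lemma for compact modules they generate $K$. This is (i), with $q_j=\varpi^{e_j}Y_j-f_j$.

\smallskip
\textit{Proof of} (ii). Continuous homomorphisms $P\to\CO_C$ correspond to families of elements of $\fm_C$ tending to $0$. The distance between two of them is the supremum of the distances between their coordinates. Put $P'=\CO\lb Z_1,\dots,Z_\lambda,(U_j)\rb$, and define
$$\sigma:P\to P',\qquad X_i\mapsto\varpi^eZ_i,\quad Y_j\mapsto\varpi^eU_j.$$
Then $\sigma$ identifies the $\CO_C$-points of $P'$ with the points of $P$ at distance less than $|\varpi|^e$ from the origin. Since $\sigma(q_j)$ is divisible by $\varpi^{2e}$ and $e_j\leq e$, we have
$$\sigma(f_j)=\varpi^{e+e_j}(U_j-q'_j),$$
where the $q'_j\in P'$ have order at least $2$ and tend to $0$. So the ball in (ii) is the set of $\CO_C$-points of $P'/(U_j-q'_j)_j$.

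The continuous endomorphism of $P'$ given by $Z_i\mapsto Z_i$, $U_j\mapsto U_j-q'_j$ induces the identity on the graded pieces of the filtration by order. Hence it is an automorphism, and
$$P'/(U_j-q'_j)_j=\CO\lb Z_1,\dots,Z_\lambda\rb.$$
Thus $\sigma$ induces the required $\theta$. In this quotient each $U_j$ is a power series in the $Z_i$ with integral coefficients, so it is $1$-Lipschitz on $\fm_C^\lambda$. The assertion on distances follows.

\smallskip
\textit{Proof of} (iii). If $R$ is Noetherian, it is formally smooth by (a). Suppose that $R$ is formally smooth. The surjections $\varpi:M_{m+1}\to M_m$ give surjections of rings $\CO\oplus M_{m+1}\to\CO\oplus M_m$, and hence surjections $\Sel(M_{m+1})\to\Sel(M_m)$. So $\Sel(E/\CO)$ is divisible. By Proposition~\ref{vanish}(b), $\Phi_x\simeq\CO^\lambda$, and $e=0$. Finally, if $e=0$ then $J$ is empty, and $R\simeq\CO\lb X_1,\dots,X_\lambda\rb$ by (i).
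\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{arith}, Theorem~\ref{general}(b) applies to $R=R_\infty\otimes_W\CO$. If this ring is Noetherian, so is $R_\infty$, which is then a power series ring by Theorem~\ref{general}(a) applied over $W$.
\end{proof}

As an application, the growth of dimension found in \cite{BCM} holds unconditionally.

\begin{cor}
In Theorem~\ref{main}, the Krull dimension of $R_\infty$ is at least $\lambda(x)+1$. It is unbounded as $S$ grows.
\end{cor}
\begin{proof}
The primes $(0)\subset(Z_1)\subset\dots\subset(Z_1,\dots,Z_\lambda)\subset(\varpi,Z_1,\dots,Z_\lambda)$ have distinct inverse images in $R_\infty\otimes\CO$, since $\theta(X_i)=\varpi^eZ_i$. This gives the bound.

Let $q\notin S$ be a prime with $\bar\rho(\Frob_q)=1$, and let $\Pi'$ be the analogue of $\Pi$ for $S\cup\{q\}$. For a prime $w\mid q$ of $F_\infty$, the Galois group of the residue field has order prime to $p$, so it acts trivially on $\fg_{E/\CO}(-1)$. The localisation sequence reads
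$$0\to H^1(\Pi,\fg_{E/\CO})\to H^1(\Pi',\fg_{E/\CO})\to\bigoplus_{w\mid q}\fg_{E/\CO}(-1)\to H^2(\Pi,\fg_{E/\CO})=0.$$
As $\bH^2(E/\CO)=0$, \eqref{les} shows that any class for $\Pi'$ can be made ordinary by adding a class for $\Pi$. So adding $q$ to $S$ increases $\lambda(x)$ by at least $3$.
\end{proof}

\section{The radius}\label{s:radius}

We now prove Theorem~\ref{radius}. We construct a smooth Hida family whose reduction modulo $p$ is ramified at all its auxiliary primes. Along this family, $e(x)$ is bounded in terms of the monodromy at those primes.

\subsection{Auxiliary primes}
As $p$ is odd, deformations of $\bar\rho$ with fixed determinant are the same as deformations of its projectivisation. Changing $k$ only changes $R_\infty$ by extension of scalars. By Dickson's classification we may therefore assume that $G=\PGL_2$ and that the image of $\bar\rho$ contains $\PSL_2(k)$. The groups $B_v$ remain defined over $k$, because $\fn_{v,k}$ is the only line in $\fg_k$ on which inertia acts by $\omega$.

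The $\BF_p[\PSL_2(k)]$-module $\fg_k$ is simple, with endomorphism ring $k$, and $H^1(\PSL_2(k),\fg_k)=0$ since $p\geq7$ (\cite[Lem.~2.48]{DDT}). In particular $\fg_k$ and $\fg_k(1)\simeq\fg_k^*(1)$ are non-isomorphic simple $\BF_p[G_F]$-modules.

Call a prime $q\notin S$ \emph{admissible} if $\mathrm Nq\equiv4\bmod p$ and $\bar\rho(\Frob_q)$ is conjugate to $\diag(4,1)$. Note that $4\neq\pm1$ in $k$. Let $Q$ be a finite set of admissible primes. A deformation of $\bar\rho$ \emph{over $F$}, unramified outside $S\cup Q$, is \emph{of type $Q$} if
\begin{itemize}
\item at each $v$ it has the shape $\mat{\omega\delta_v}{*}{0}{1}$, where $\delta_v$ lifts $\bar\varepsilon_v^2$ and is trivial on $I_v$;
\item at the other finite primes of $S$ it is minimally ramified (\cite[\S2.4.4]{CHT});
\item at each $q\in Q$ it has the shape $\mat{\omega}{*}{0}{1}$.
\end{itemize}
Let $\CR_Q$ be the universal ring.

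The last two conditions are liftable, and their tangent spaces at a prime $w$ have dimension $h^0(F_w,\fg_k)$ (\cite{CHT}, \cite{Ra}). Minimal ramification depends only on the restriction to inertia. At an admissible $q$, the tangent space $L_q$ and the unramified classes are complementary lines in $H^1(F_q,\fg_k)$.

The first condition is liftable because $H^2(G_v,k(\omega\bar\varepsilon_v^2))=0$, by (ord). The character $\delta_v$ factors through $G_v/I_v\simeq\BZ_p\times\widehat\BZ$. This group is generated by an element $\gamma_v$ of the inertia group of $F_v$ and a Frobenius element $\phi_v\in\Pi_v$. So $\delta_v$ has two free parameters,
$$\kappa_v=\delta_v(\gamma_v)-1,\qquad u_v=\delta_v(\phi_v)-[\bar\varepsilon_v^2(\phi_v)],$$
where $[\cdot]$ is the Teichm\"uller lift. The cohomology sequence of $0\to\fn_{v,k}\to\fb_{v,k}\to\ft_{v,k}\to0$ shows that the tangent space has dimension $h^0(G_v,\fg_k)+[F_v:\BQ_p]+1$. The condition $u_v=0$ lowers this by one.

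Let $r$ be the number of primes above $p$, and write $\kappa=(\kappa_v)$, $u=(u_v)$. The ring $\CR_Q/(\kappa)$ is a quotient of the ring $R_0$ for $S\cup Q$. By Theorem~\ref{known}(a),
\begin{equation}\label{finite}
\CR_Q\text{ is finite over }W\lb\kappa\rb.
\end{equation}

Let $H_Q$ be the tangent space of $\CR_Q/(u)$, and $H_Q^\perp\subset H^1(F,\fg_k(1))$ its dual Selmer group. By the Greenberg--Wiles formula \cite[\S2.3]{DDT} and oddness, $\dim H_Q=\dim H_Q^\perp$. Call $Q$ \emph{auxiliary} if $H_Q=0$.

In that case the dual Selmer group of $\CR_Q$, which lies in $H_Q^\perp$, vanishes. So $\CR_Q$ is smooth, of relative dimension $r$ by the same formula. It is generated by $u$, whence
$$\CR_Q=W\lb u\rb.$$
We then write $y_Q:G_F\to\PGL_2(k\lb u\rb)$ for the universal deformation modulo $p$. Let $\fm$ be the maximal ideal of $k\lb u\rb$.

\begin{lem}\label{cheb}
Let $(A,y)$ be either $(k,\bar\rho)$, or $(k\lb u\rb/\fm^{m+1},\,y_Q\bmod\fm^{m+1})$ with $Q$ auxiliary and $m\geq1$. Let $Q'$ be a finite set of admissible primes with $H_{Q'}\neq0$, and let $a\in1+\fm_A$. There are infinitely many admissible $q$ such that $y(\Frob_q)$ is conjugate to $\diag(4a,1)$ and $\dim H_{Q'\cup\{q\}}=\dim H_{Q'}-1$.
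\end{lem}
\begin{proof}
Choose nonzero $\psi\in H_{Q'}$ and $\psi'\in H_{Q'}^\perp$. Let $L_0\subset L$ be the extensions of $F(\zeta_p)$ cut out by $\bar\rho$ and $y$. The group $\Gal(L_0/F)$ contains $\PSL_2(k)$ with index prime to $p$. So its first cohomology with coefficients in $\fg_k$ or $\fg_k(1)$ vanishes.

We claim that $\Gal(L/L_0)=\widehat G(A)$, and that $\psi$ and $\psi'$ are nonzero on $G_L$. This is clear if $A=k$. In the other case, $\widehat G(A)$ is a $p$-group whose abelianisation is $\fg_k\otimes\fm/\fm^2\simeq\fg_k^r$, because $[\fg_k,\fg_k]=\fg_k$. The $r$ classes $c_v\in H^1(F,\fg_k)$ given by the derivatives of $y$ in the variables $u_v$ are linearly independent over $k$, and remain so on $G_{L_0}$. As $\fg_k$ is simple with endomorphism ring $k$, the group $G_{L_0}$ surjects onto $\fg_k^r$, hence onto $\widehat G(A)$. Inflation--restriction now shows that $H^1(L/F,\fg_k(1))=0$, and that $H^1(L/F,\fg_k)$ has dimension at most $r$, so is spanned by the $c_v$. A nonzero combination of the $c_v$ moves some $u_v$, whereas $\psi$ does not. This proves the claim.

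Since $\fg_k$ and $\fg_k(1)$ are simple and non-isomorphic, $(\psi,\psi')$ maps $G_L$ onto $\fg_k\oplus\fg_k(1)$. The character $\omega$ maps onto $\BF_p^\times$, and $4$ is a square. So there is $\tau\in G_F$ with $\omega(\tau)=4$ in $k$ and $\bar\rho(\tau)\in\PSL_2(k)$. By the claim we can arrange that $y(\tau)=\diag(4a,1)$. This element has the eigenvalue $1$ on both $\fg_k$ and $\fg_k(1)$. Multiplying it by an element of $G_L$, we can also arrange that
$$\psi(\tau)\notin(\tau-1)\fg_k,\qquad\psi'(\tau)\notin(\tau-1)\fg_k(1).$$
Chebotarev's theorem gives infinitely many admissible $q$ with the required $y(\Frob_q)$, at which $\psi$ and $\psi'$ are unramified and locally nonzero.

For such a $q$, let $z\in H_{Q'\cup\{q\}}$. By reciprocity its localisation $z_q\in L_q$ is orthogonal to $\psi'_q$. The orthogonal of $\psi'_q$ is the unramified line, so $z_q=0$. Thus $H_{Q'\cup\{q\}}$ is the kernel of the map from $H_{Q'}$ to the unramified line at $q$. This map is nonzero on $\psi$.
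\end{proof}

\begin{prop}\label{ramified}
There is an auxiliary set $Q$ such that $y_Q$ is ramified at every $q\in Q$.
\end{prop}
\begin{proof}
Auxiliary sets exist, by repeated use of Lemma~\ref{cheb} with $A=k$. Choose one which minimises the number of $q\in Q$ where $y_Q$ is unramified. Suppose that there is such a $q$, and put $Q'=Q\setminus\{q\}$. Then $y_Q$ is of type $Q'$.

If $Q'$ were auxiliary we would have $y_{Q'}=y_Q$, contrary to minimality. So $H_{Q'}\neq0$. It injects into the unramified line at $q$, since $H_Q=0$. Hence $\dim H_{Q'}=1$, and we can write
$$\CR_{Q'}/p=k\lb u,U\rb/\mathfrak c,$$
with $y_Q$ given by $U=0$. By \eqref{finite} this ring has dimension at most $r$. Fix a nonzero $f=\sum_{i\geq i_0}f_i(u)U^i$ in $\mathfrak c$, with $f_{i_0}\neq0$. Choose $m\geq 1$ so large that $f_{i_0}\notin\fm^m$, and that $y_Q\bmod\fm^m$ is ramified at every prime of $Q$ where $y_Q$ is.

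Apply Lemma~\ref{cheb} with $a=1+u_v^m$, for some $v$. We get an auxiliary set $Q''=Q'\cup\{q'\}$ such that $y_Q$ is of type $Q''$ modulo $\fm^m$, but not modulo $\fm^{m+1}$. A deformation of type $Q''$ is determined by its parameters $u$. Therefore
$$y_{Q''}\equiv y_Q\bmod\fm^m,\qquad y_{Q''}\neq y_Q.$$
If $y_{Q''}$ were unramified at $q'$, it would be of type $Q'$. It would then give a nonzero root $U_0\in\fm^m$ of $f$. Dividing $f(U_0)=0$ by $U_0^{i_0}$ would give $f_{i_0}\in\fm^m$, which is false.

So $y_{Q''}$ is ramified at $q'$. By the congruence, it is also ramified at the primes of $Q'$ where $y_Q$ is. This contradicts minimality.
\end{proof}

\subsection{Bounding the exponent}
Fix $Q$ as in Proposition~\ref{ramified}. From now on $\Gamma_n$, $\Pi$ and $R_\infty$ refer to the set $S\cup Q$. Restriction to $\Pi$ gives a homomorphism $R_\infty\to\CR_Q$, since $\delta_v|_{\Pi_v}$ is unramified.

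For $q\in Q$, conjugate the universal deformation so that a Frobenius element at $q$ acts by $\diag(\mathrm Nq,1)$. A generator of tame inertia then acts by $\mat{1}{b_q}{0}{1}$. By the choice of $Q$, the element
$$b=\prod_{q\in Q}b_q\in W\lb u\rb$$
is nonzero modulo $p$.

\begin{prop}\label{bound}
Let $x:\CR_Q\to\CO$ be a point with $x(b)\neq0$, viewed also as a point of $R_\infty$. Then $e(x)\leq\ord_\varpi x(b)$.
\end{prop}
\begin{proof}
Put $h=\ord_\varpi x(b)$. Let $D_0\subset\Sel(E/\CO)$ consist of the classes which vanish in $H^1(\Pi_v,(\fg/\fn_v)_{E/\CO})$ for all $v$, and are locally trivial at the primes $w\nmid p$ of $F_\infty$ above $S\cup Q$. There are finitely many such $w$, and each $H^1(F_{\infty,w},\fg_{E/\CO})$ is cofinitely generated over $\CO$. By \eqref{compare}, $\Sel(E/\CO)/D_0$ is cofinitely generated over $\CO$.

We claim that $D_0^\Delta$ has length at most $h$. By inflation--restriction, its elements are classes $z\in H^1(\Gamma_0,\fg_{E/\CO})$. They are unramified outside $p$. At $q\in Q$, the group $H^0(F_q,\fg_{E/\CO})$ consists of the diagonal elements killed by $x(b_q)$. So it has length $\ord_\varpi x(b_q)$. The group of unramified classes at $q$ has at most this length, being the cokernel of an endomorphism of a cofinitely generated module with that kernel. It therefore suffices to show that $z=0$ if $z$ is locally trivial at every $q\in Q$.

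For a large finite $M\subset E/\CO$, such a $z$ defines a deformation $(1+z)\rho_x$ over $\CO\oplus M$. It satisfies the conditions of type $Q$ away from $p$. By (reg), $H^1(G_v,(\fg/\fb_v)_{E/\CO})$ injects into the corresponding group for $\Pi_v$. So $z|_{G_v}$ comes from a class with values in $\fb_{v,E/\CO}$, and its projection to $\ft_{v,E/\CO}$ vanishes on $\Pi_v$. Hence $(1+z)\rho_x$ is of type $Q$, with the same parameters $u$ as $\rho_x$. Since $\CR_Q=W\lb u\rb$, it is the trivial deformation of $\rho_x$. Thus $z=0$, and the claim is proved.

Put $T=\gamma-1$. The $\CO\lb T\rb$-module $D_0^\vee$ has coinvariants of length at most $h$. So it is finitely generated, and its Fitting ideal contains a series $g$ with $\ord_\varpi g(0)\leq h$. Then $\varpi^hD_0^\vee$ is killed by a series not divisible by $\varpi$, and is finitely generated over $\CO$. The same follows for $\varpi^h\Phi_x$.
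\end{proof}

\begin{proof}[Proof of Theorem~\ref{radius}]
By \eqref{finite}, $\CR_Q=W\lb u\rb$ is finite over $W\lb\kappa\rb$. It is free, since both rings are regular of the same dimension. Let $\beta\in W\lb\kappa\rb$ be the norm of $b$. It is a multiple of $b$, and it is nonzero modulo $p$ because $\CR_Q/p$ is a domain.

There are integers $a_v\geq1$ such that the substitution $1+\kappa_v=(1+t)^{a_v}$ turns $\beta$ into a series $\beta_0(t)$ which is nonzero modulo $p$. Indeed, for $v\neq v'$ the elements $(1+\kappa_{v'})-(1+\kappa_v)^a$, $a\geq1$, generate distinct prime ideals of $k\lb\kappa\rb$. One of them does not divide $\beta\bmod p$, and we proceed by induction on the number of variables.

Let $\zeta$ be a primitive $p^n$-th root of unity. By freeness there is a characteristic zero point $x$ of $\CR_Q$ with $1+x(\kappa_v)=\zeta^{a_v}$ for all $v$. Its characters $\delta_v$ are unramified over $F_{n,v}$. So $x$ defines an arithmetic point of $R_\infty$.

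Let $l$ be the order of vanishing of $\beta_0\bmod p$. For large $n$, Weierstrass preparation gives $|\beta_0(\zeta-1)|=|\zeta-1|^l$, and in particular $x(b)\neq0$. By Proposition~\ref{bound},
$$|\varpi|^{e(x)}\geq|x(b)|\geq|x(\beta)|=|\zeta-1|^l.$$
The right hand side tends to $1$ as $n\to\infty$. The last assertion of the theorem follows from Theorem~\ref{main}(ii).
\end{proof}

\end{document}
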